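\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage[round]{natbib}

\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\pstar}{\mathbb{P}_{\theta^*}}
\newcommand{\estar}{\mathbb{E}_{\theta^*}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Yb}{\overline{\mathbf{Y}}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\one}{\mathbf{1}}

\title{\textbf{A Short Proof of the Asymptotic Normality of the Maximum Likelihood Estimator in Regime Switching Models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many regime switching models used in applied work have a hidden chain whose transition density vanishes somewhere. \citet{ks} show that the maximum likelihood estimator (MLE) of such models is asymptotically normal and that its covariance matrix can be estimated consistently. This paper gives a short, self-contained proof of these results in the same generality. The effect of the initial condition on the predictive log-density is written exactly as $\log(1-\tilde u)-\log(1-u)$, where $u$ and $\tilde u$ are exponentially small and their logarithmic derivatives grow polynomially. Differentiating this identity controls the log-likelihood, the score, and the Hessian at once. The proof uses no mixing bound for the conditional hidden chain, no time reversal, and no conditional covariance, and it removes a tail condition on the regime-specific density.
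\end{abstract}

\noindent Keywords: asymptotic normality; forgetting; hidden Markov chain; maximum likelihood; regime switching

\noindent JEL classification numbers: C13, C22

\section{Introduction}

Inference in Markov regime switching models usually rests on the asymptotic normality of the maximum likelihood estimator (MLE). In these models, the distribution of an observation $Y_k$ depends on its own lags, on a covariate $W_k$, and on the state $X_k$ of an unobserved Markov chain. \citet{brr} prove asymptotic normality for hidden Markov models with finitely many states. \citet{dmr} [DMR hereafter] allow autoregression and a compact state space, provided that the transition density of $X_k$ is bounded away from zero. This proviso fails in standard applications.

\begin{example}[\citealp{hamilton}]
Let $Y_k-\beta_{\tilde X_k}$ be a Gaussian autoregression of order $p-1\geq 1$, where the regime $\tilde X_k$ is a finite Markov chain with positive transition probabilities. The relevant state is $X_k=(\tilde X_k,\ldots,\tilde X_{k-p+1})$. Its one-step transition matrix has zeros, although its $p$-step transition matrix has none.
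\end{example}

\citet{ks} [KS hereafter] establish asymptotic normality when only the $p$-step transition density is bounded below. Like DMR, they express the score and the Hessian through conditional means and covariances of complete-data derivatives. They then derive random mixing rates for the conditional hidden chain and for its time reversal, deduce eleven inequalities for conditional moments (their Lemma 11), and sum these over one time index for the score and over two for the Hessian (their Lemmas 4 and 5).\footnote{The numbering refers to arXiv:1705.10445.} The log-likelihood requires a further argument.

Other treatments cover different classes of models. \citet{liliu} carry the same strategy over to finite-state models with time-varying transition probabilities, under different moment conditions. \citet{krabbe} uses stochastic difference equations for finite-state observation-driven models with positive transition probabilities. Forgetting of derivatives of the filter is studied by \citet{lgm} for finite-state hidden Markov models, and by \citet{td} under a one-step mixing condition.

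This paper replaces all the mixing and covariance estimates of KS with one identity. We consider two copies of the hidden chain and subtract a constant from their joint $p$-step kernel. The subtraction shrinks the kernel but does not alter its action on antisymmetric functions. It follows that two predictive log-densities with different initial conditions differ by exactly
\[
\log(1-\tilde u)-\log(1-u),
\]
where $u$ and $\tilde u$ are exponentially small ratios of integrals of nonnegative products. Differentiating such a ratio multiplies its size by at most a polynomial factor. Hence the first two derivatives forget the initial condition as well, and the ergodic theorem and the martingale central limit theorem complete the proof.

The two-copy device is not ours. It was introduced into filtering by \citet{kv} and refined by \citet{dfmp}, and \citet{dm} use it with observation-dependent blocks to prove consistency of the MLE. Those papers use it to obtain forgetting inequalities. What we add is to keep it as an identity and to differentiate it. This becomes possible when the subtracted constant is free of the parameter and is only half of the available lower bound. The approximation of the log-likelihood by a stationary sum goes back to \citet{bp}.

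Propositions \ref{p:cons}--\ref{p:opg} below correspond to Propositions 1--5 of KS, and Proposition \ref{p:main} is the main result. They allow a continuous state space, any $p$, unbounded regime-specific densities, and covariates. They do not need the tail condition in Assumption 5 of KS, and they permit an estimated initial distribution.

Section 2 sets out the model, and Section 3 states the forgetting bound. Sections 4 and 5 treat consistency and the asymptotic distribution. The proofs are in Appendix A. Appendix B contains two calculus lemmas and the three classical limit theorems that we quote.

\section{Model and assumptions}

We write $|\cdot|$ for the Euclidean norm of a vector and the operator norm of a matrix, a prime for transposition, and $\nabla^j$ for the $j$th derivative in $\theta$. The state $X_k$, the observation $Y_k$, and the covariate $W_k$ take values in Borel subsets $\mathcal X$, $\mathcal Y$, and $\mathcal W$ of Euclidean spaces. Put $\Yb_k:=(Y_k,\ldots,Y_{k-s+1})$ for a fixed $s$, and $\W:=\{W_k\}_{k\in\mathbb Z}$. The true parameter is $\theta^*$, and ``a.s.'' refers to $\pstar$ unless another law is named. As in KS, suprema and maximizers are taken to be measurable.

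Let $q_\theta(x,z)$ be a transition density with respect to a probability measure $\mu$ on $\mathcal X$, and let $q_\theta^p$ be its $p$-fold composition. Let $g_\theta(y|\overline{\mathbf y},x,w)$ be a probability density in $y$ with respect to a $\sigma$-finite measure $\nu$.

\begin{assumption}\label{a:q}
(a) $\Theta$ is a compact subset of a Euclidean space, and $\theta^*$ is an interior point. (b) $q_\theta(x,z)$ is bounded in $(\theta,x,z)$. (c) For some $p\geq1$ and $0<\sigma_-\leq\sigma_+<\infty$, we have $\sigma_-\leq q^p_\theta(x,z)\leq\sigma_+$ for all $(\theta,x,z)$.\footnote{It is enough that, for each $(\theta,x)$, the bounds hold for $\mu$-almost every $z$. They are used only under integral signs at a fixed $\theta$.}
\end{assumption}

\begin{assumption}\label{a:law}
For each $\theta$, the process $\{(X_k,Y_k,W_k)\}_{k\in\mathbb Z}$ is stationary and ergodic under $\mathbb P_\theta$. Given $\W$ and $\{(X_t,Y_t)\}_{t<k}$, the pair $(X_k,Y_k)$ has density $q_\theta(X_{k-1},x)g_\theta(y|\Yb_{k-1},x,W_k)$ with respect to $\mu\otimes\nu$. The covariate is exogenous, in that the law of $\W$ does not involve $\theta$.
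\end{assumption}

\begin{assumption}\label{a:g}
(a) For every $(y,\overline{\mathbf y},w)$, the infimum of $g_\theta(y|\overline{\mathbf y},x,w)$ over $(\theta,x)\in\Theta\times\mathcal X$ is positive, and the supremum is finite. (b) $q_\theta(x,z)$ and $g_\theta(y|\overline{\mathbf y},x,w)$ are continuous in $\theta$.
\end{assumption}

Assumptions \ref{a:q} and \ref{a:g} follow from Assumptions 1, 3, and 6(a) of KS. Assumption \ref{a:law} is their Assumption 2(a), (b), and (d), written for the two-sided stationary process. Its last sentence spells out their description of $W_k$ as weakly exogenous.\footnote{Without this reading, consistency can fail. Let $X_k\in\{0,1\}$ have a known, positive, nonsingular transition matrix, let $W_k$ be i.i.d.\ Bernoulli$(\theta)$, let $Y_k$ be $X_kW_k$ plus standard normal noise, and take $s=2$. The conditional likelihood is free of $\theta$. Yet the identification condition 6(b) of KS holds, because its conditioning set contains $Y_{-m-1}$ but not $W_{-m-1}$.}

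Write $g_k(x):=g_\theta(Y_k|\Yb_{k-1},x,W_k)$, and let $b_k^-$ and $b_k^+$ be its infimum and supremum over $(\theta,x)$. Suppressing $\theta$, define the kernel
\[
L_k(x,z):=q_\theta(x,z)g_k(z).
\]
A kernel acts on functions by $Lf(x):=\int L(x,z)f(z)\mu(dz)$, and a product of kernels denotes their composition. For a measure $\xi$ we write $\xi f:=\int f\,d\xi$, and $\one$ is the constant function 1. The log-likelihood of $Y_1,\ldots,Y_n$ given $(\Yb_0,\W)$, with initial distribution $\xi$ for $X_0$, is
\[
l_n(\theta,\xi):=\log \xi L_1\cdots L_n\one .
\]
Throughout, $\xi$ ranges over all probability measures on $\mathcal X$ and is held fixed when we differentiate. We write $x$ for the point mass at $x$, so $l_n(\theta,x_0)$ is the log-likelihood conditional on $X_0=x_0$.

For $k\geq1$ and $m\geq0$, the predictive log-density of $Y_k$ when $X_{-m}$ is drawn from $\xi$ is
\[
\Delta_{k,m,\xi}(\theta):=\log\frac{\xi L_{-m+1}\cdots L_k\one}{\xi L_{-m+1}\cdots L_{k-1}\one},
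\]
where an empty product of kernels is the identity. It is continuous in $\theta$ by dominated convergence. By telescoping, and because $b_k^-\leq L_k\one\leq b_k^+$,
\begin{equation}\label{e:basic}
l_n(\theta,\xi)=\sum_{k=1}^n\Delta_{k,0,\xi}(\theta),\qquad \log b_k^-\leq\Delta_{k,m,\xi}(\theta)\leq\log b_k^+ .
\end{equation}

\section{Uniform forgetting of the predictive log-density and its derivatives}

This section bounds the dependence of $\Delta_{k,m,\xi}$ on $(m,\xi)$. Let $G\subset\Theta$ be an open ball centered at $\theta^*$, and define
\[
\|f\|_0:=\sup_{\theta\in\Theta}|f(\theta)|,\qquad \|f\|_j:=\sup_{\theta\in G}|\nabla^jf(\theta)|\quad(j=1,2).
\]
The next assumption is Assumption 7(a)--(c) of KS. It is needed only for statements about derivatives.

\begin{assumption}\label{a:smooth}
(a) $q_\theta(x,z)$ and $g_\theta(y|\overline{\mathbf y},x,w)$ are twice continuously differentiable on $G$. (b) For $j=1,2$, $|\nabla^j\log q_\theta(x,z)|$ is bounded on $\{(\theta,x,z):\theta\in G,\ q_\theta(x,z)>0\}$. (c) $\estar\sup_x\|\log g_1(x)\|_1^2<\infty$ and $\estar\sup_x\|\log g_1(x)\|_2<\infty$.
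\end{assumption}

Call a function $f:G\to[0,\infty)$ \emph{$a$-regular} if it is twice continuously differentiable and
\[
|\nabla f|\leq af,\qquad|\nabla^2f|\leq a^2f\qquad\text{on }G.
\]
Integration preserves the constant $a$, and multiplication adds the constants (Lemma \ref{l:calc}). Under Assumption \ref{a:smooth}, every $L_t(x,z)$ is $a_t$-regular for a stationary sequence $\{a_t\}$ with $\estar a_t^2<\infty$ (Lemma \ref{l:kernel}).

Divide time into the blocks $B_i:=\{(i-1)p+1,\ldots,ip\}$, $i\in\mathbb Z$, and set
\[
c_i^\pm:=\sigma_\pm\prod_{t\in B_i}b_t^\pm,\qquad \omega_i:=\frac12\left(\frac{c_i^-}{c_i^+}\right)^2\in(0,\tfrac12].
\]
The blocks contained in $\{-m+1,\ldots,k-1\}$ are those with $1-\lfloor m/p\rfloor\leq i\leq\lfloor (k-1)/p\rfloor$. Define
\[
\ve_{k,m}:=\prod_{i=1-\lfloor m/p\rfloor}^{\lfloor (k-1)/p\rfloor}(1-\omega_i),\qquad S_{k,m}:=\sum_{t=-m}^ka_t .
\]
The following lemma is the core of the paper. It is a deterministic statement about a fixed sequence of observations.

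\begin{lemma}\label{l:forget}
Suppose that Assumptions \ref{a:q} and \ref{a:g} hold and that $\ve_{k,m}\leq1/2$. For all $\xi$ and $\tilde\xi$, the bound
\[
\|\Delta_{k,m,\xi}-\Delta_{k,m+1,\tilde\xi}\|_j\leq 8\,(8S_{k,m})^j\,\ve_{k,m}
\]
holds for $j=0$, with right hand side $8\ve_{k,m}$. Under Assumption \ref{a:smooth}, it also holds for $j=1,2$.
\end{lemma}

By the ergodic theorem, $\ve_{k,m}$ decays exponentially in $k+m$, while $S_{k,m}$ grows linearly. The bounds can therefore be summed over both indices, which gives a stationary approximation.

\begin{lemma}\label{l:stat}
Under Assumptions \ref{a:q}--\ref{a:g}, there is a stationary ergodic sequence $\{\Delta_k\}_{k\geq1}$ of random continuous functions on $\Theta$, with $\Delta_k$ determined by $\{(Y_t,W_t)\}_{t\leq k}$, such that a.s., for $j=0$,
\begin{align*}
(a)&\quad \lim_{m\to\infty}\sup_\xi\|\Delta_{k,m,\xi}-\Delta_k\|_j=0\quad\text{for every }k\geq1,\\
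(b)&\quad \sup_{n}\sup_\xi\Big\|l_n(\cdot,\xi)-\sum_{k=1}^n\Delta_k\Big\|_j\leq\sum_{k=1}^\infty\sup_\xi\|\Delta_{k,0,\xi}-\Delta_k\|_j<\infty .
\end{align*}
If Assumption \ref{a:smooth} also holds, then $\Delta_k$ is twice continuously differentiable on $G$, and (a) and (b) hold for $j=1,2$.
\end{lemma}

Thus the log-likelihood, the score, and the Hessian all differ from stationary sums by amounts that stay bounded as $n\to\infty$, uniformly in $\theta$ and $\xi$.

\section{Consistency of the MLE}

Let $\hat\theta_\xi$ be any maximizer of $l_n(\cdot,\xi)$ over $\Theta$. Consistency requires a moment condition and an identification condition.

\begin{assumption}\label{a:cons}
(a) $\estar|\log b_1^-|+\estar|\log b_1^+|<\infty$. (b) If $\theta\neq\theta^*$, then $\{(Y_k,W_k)\}_{k\in\mathbb Z}$ has different laws under $\mathbb P_\theta$ and $\pstar$.
\end{assumption}

Part (a) is Assumption 4 of KS. Part (b) follows from their Assumption 6(b), since equal laws have equal predictive densities. By (\ref{e:basic}) and part (a), $\estar\|\Delta_1\|_0<\infty$, so $l(\theta):=\estar\Delta_1(\theta)$ is finite and continuous.

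\begin{lemma}\label{l:ident}
Under Assumptions \ref{a:q}--\ref{a:g} and \ref{a:cons}, $l(\theta)<l(\theta^*)$ for every $\theta\neq\theta^*$.
\end{lemma}

KS obtain this inequality by letting $m\to\infty$ in its counterpart for a past of length $m$. Because strictness need not survive the limit, we give a direct argument. It rests on the mutual singularity of distinct ergodic laws, a quantitative form of which is used for identification by \citet{dmovh}.

\begin{proposition}\label{p:cons}
Under Assumptions \ref{a:q}--\ref{a:g} and \ref{a:cons}, $\sup_\xi|\hat\theta_\xi-\theta^*|\to0$ a.s.
\end{proposition}

\section{Asymptotic distribution of the MLE}

Our last assumption consists of Assumption 7(e) of KS and two of the four conditions in their Assumption 8.

\begin{assumption}\label{a:dom}
(a) For almost all $(\overline{\mathbf y},x,w)$ and $j=1,2$, $|\nabla^jg_\theta(y|\overline{\mathbf y},x,w)|$ is bounded on $G$ by a $\nu$-integrable function of $y$. (b) $\estar\sup_{m\geq0}\sup_x\|\Delta_{1,m,x}\|_1^2<\infty$ and $\estar\sup_{m\geq0}\sup_x\|\Delta_{1,m,x}\|_2<\infty$.
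\end{assumption}

As in KS, the high-level condition (b) serves only to supply integrable envelopes. In particular, together with Lemma \ref{l:stat}(a) it gives
\begin{equation}\label{e:env}
\estar\|\Delta_1\|_1^2+\estar\|\Delta_1\|_2<\infty .
\end{equation}
Define $I(\theta^*):=\estar[\nabla\Delta_1(\theta^*)\nabla\Delta_1(\theta^*)']$. This is the information matrix of KS, because $\nabla\Delta_1$ is the limit of the conditional scores $\nabla\Delta_{1,m,x}$.

\subsection{Asymptotic distribution of the score function}

Let $\mathcal F_k:=\sigma(\W,\{Y_t\}_{t\leq k})$. The limit $\Delta_1$ inherits the two usual identities of a log-density.

\begin{lemma}\label{l:bartlett}
Under Assumptions \ref{a:q}--\ref{a:dom}, $\estar[\nabla\Delta_1(\theta^*)|\mathcal F_0]=0$ and $\estar\nabla^2\Delta_1(\theta^*)=-I(\theta^*)$.
\end{lemma}

\begin{proposition}\label{p:score}
Under Assumptions \ref{a:q}--\ref{a:dom}, $n^{-1/2}\nabla l_n(\theta^*,\xi)\to_dN(0,I(\theta^*))$ for any $\xi$, which may depend on $n$ and on the data.
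\end{proposition}

\subsection{Convergence of the Hessian}

By (\ref{e:env}), $H(\theta):=\estar\nabla^2\Delta_1(\theta)$ is continuous on $G$.

\begin{proposition}\label{p:hess}
Under Assumptions \ref{a:q}--\ref{a:dom}, for every compact $K\subset G$,
\[
\sup_\xi\sup_{\theta\in K}|n^{-1}\nabla^2l_n(\theta,\xi)-H(\theta)|\to0\quad\text{a.s.}
\]
\end{proposition}

KS take the supremum over the ball $G$, which their proof treats as compact. Since the radius of the ball is at our disposal, the distinction is immaterial. We now come to the main result. Its conclusion presupposes that $I(\theta^*)$ is invertible, which KS leave implicit.

\begin{proposition}\label{p:main}
Suppose that Assumptions \ref{a:q}--\ref{a:dom} hold and that $I(\theta^*)$ is nonsingular. For any $\xi$, which may depend on $n$ and on the data,
\[
n^{1/2}(\hat\theta_\xi-\theta^*)\to_dN(0,I(\theta^*)^{-1}).
\]
In particular, this holds for the conditional MLE $\hat\theta_{x_0}$, for every $x_0\in\mathcal X$.
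\end{proposition}

\subsection{Convergence of the covariance matrix estimate}

Propositions \ref{p:cons} and \ref{p:hess} and Lemma \ref{l:bartlett} show that $-n^{-1}\nabla^2l_n(\hat\theta_\xi,\xi)\to I(\theta^*)$ a.s. The outer-product estimate of KS is
\[
\hat I_\xi(\theta):=n^{-1}\sum_{k=1}^n\psi_{k,\xi}(\theta)\psi_{k,\xi}(\theta)',\qquad \psi_{k,\xi}(\theta):=\nabla\log\int e^{\Delta_{k,0,x}(\theta)}\xi(dx),
\]
and their $\hat I_{x_0}$ is the case of a point mass.

\begin{proposition}\label{p:opg}
Under Assumptions \ref{a:q}--\ref{a:dom}, $\sup_\xi|\hat I_\xi(\hat\theta)-I(\theta^*)|\to_p0$ whenever $\hat\theta\to_p\theta^*$.
\end{proposition}

\begin{appendices}

\section{Proofs}

The labels (T1)--(T3) refer to the classical theorems stated in Appendix B.

\begin{proof}[Proof of Lemma \ref{l:forget}]
Write $\ve:=\ve_{k,m}$ and $S:=S_{k,m}$.

\emph{Step 1: a cross ratio.} Let $M_i:=L_{(i-1)p+1}\cdots L_{ip}$. By Assumptions \ref{a:q}(c) and \ref{a:g}(a), $c_i^-\leq M_i(x,z)\leq c_i^+$. Factor $L_{-m+1}\cdots L_{k-1}=UMV$, where $M:=\prod_iM_i$ is the ordered product over the blocks in the definition of $\ve$, and $U$ and $V$ collect the remaining factors at the two ends. Define two measures and two bounded positive functions by
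\[
\alpha:=\xi U,\qquad\tilde\alpha:=\tilde\xi L_{-m}U,\qquad f:=VL_k\one,\qquad\tilde f:=V\one .
\]
Then
\[
\Delta_{k,m,\xi}-\Delta_{k,m+1,\tilde\xi}=\log\frac{(\alpha Mf)(\tilde\alpha M\tilde f)}{(\alpha M\tilde f)(\tilde\alpha Mf)}=:\log\frac{D}{\tilde D}.
\]
Let $P_i((x,\tilde x),(z,\tilde z)):=M_i(x,z)M_i(\tilde x,\tilde z)$, viewed as a kernel on $(\mathcal X^2,\mu\otimes\mu)$, and write $(f\otimes\tilde f)(z,\tilde z):=f(z)\tilde f(\tilde z)$. The numerator and the denominator are
\[
D=(\alpha\otimes\tilde\alpha)\Big(\prod_iP_i\Big)(f\otimes\tilde f),\qquad
\tilde D=(\alpha\otimes\tilde\alpha)\Big(\prod_iP_i\Big)(\tilde f\otimes f).
\]

\emph{Step 2: the identity.} Subtract a constant from each $P_i$, setting $R_i:=P_i-(c_i^-)^2/2$. Since $(c_i^-)^2\leq P_i\leq(c_i^+)^2$, we have
\begin{equation}\label{e:R}
\tfrac12P_i\leq R_i\leq(1-\omega_i)P_i .
\end{equation}
Define $N$ and $\tilde N$ in the same way as $D$ and $\tilde D$, with $R_i$ in place of $P_i$. By (\ref{e:R}), the ratios $u:=N/D$ and $\tilde u:=\tilde N/\tilde D$ lie in $[0,\ve]$.

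Suppose that $F$ is bounded and antisymmetric, meaning $F(z,\tilde z)=-F(\tilde z,z)$. Then $F$ integrates to zero under $\mu\otimes\mu$, so $R_iF=P_iF$. Moreover, $P_iF$ is again bounded and antisymmetric. Applying this block by block to $F=f\otimes\tilde f-\tilde f\otimes f$ gives $N-\tilde N=D-\tilde D$. Equivalently, $D(1-u)=\tilde D(1-\tilde u)$, and hence
\begin{equation}\label{e:key}
\Delta_{k,m,\xi}-\Delta_{k,m+1,\tilde\xi}=\log(1-\tilde u)-\log(1-u)\qquad\text{on }\Theta .
\end{equation}
The case $j=0$ follows, because $|\log(1-u)|\leq2u$ on $[0,1/2]$.

\emph{Step 3: derivatives.} We use the rules in Lemma \ref{l:calc}. Written out, $D$ is the integral, against $\xi$, $\tilde\xi$, and copies of $\mu$, of a bounded product in which each $L_t$ with $-m\leq t\leq k$ appears at most twice. By rules (a) and (b), $D$ is $2S$-regular, and so $1/D$ is $4S$-regular by (c). Likewise, $P_i$ is $(2\sum_{t\in B_i}a_t)$-regular. Since $c_i^-$ does not depend on $\theta$, rule (d) shows that passing from $P_i$ to $R_i$ at most doubles this constant, so $N$ is $4S$-regular. Therefore $u=N/D$ is $8S$-regular, and the same is true of $\tilde u$. Applying rule (e) to the two terms in (\ref{e:key}) gives the cases $j=1,2$.
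\end{proof}

\begin{proof}[Proof of Lemma \ref{l:stat}]
The sequence $\{\omega_i\}$ is stationary, bounded, and positive. By (T1), its averages over $1\leq i\leq r$ and over $-r<i\leq0$ converge a.s.\ to positive, possibly random, limits. Similarly, under Assumption \ref{a:smooth}, the averages of $\{a_t\}$ in both directions of time have finite limits. Since $1-\omega\leq e^{-\omega}$, there are a.s.\ random constants $C<\infty$ and $\gamma>0$ such that
\[
\ve_{k,m}\leq Ce^{-\gamma(k+m)},\qquad S_{k,m}\leq C(k+m)\qquad\text{for all }k\geq1,\ m\geq0 .
\]
The second bound is needed only for $j=1,2$.

Let $d_{k,m}:=\sup_{\xi,\tilde\xi}\|\Delta_{k,m,\xi}-\Delta_{k,m+1,\tilde\xi}\|_j$. Each $d_{k,m}$ is finite, by (\ref{e:basic}) when $j=0$ and by Lemma \ref{l:calc}(a)--(c) when $j=1,2$. Lemma \ref{l:forget} applies to all but finitely many pairs $(k,m)$, and there are $r$ pairs with $k+m=r$. Because $\sum_r r^{j+1}e^{-\gamma r}<\infty$, we conclude that $\sum_{k\geq1}\sum_{m\geq0}d_{k,m}<\infty$ a.s.

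Consequently, $\Delta_k:=\lim_{m\to\infty}\Delta_{k,m,\mu}$ exists uniformly on $\Theta$ and is continuous. Under Assumption \ref{a:smooth}, the first two derivatives converge uniformly on $G$, so $\Delta_k$ is twice continuously differentiable there. Telescoping gives
\[
\sup_\xi\|\Delta_{k,m,\xi}-\Delta_k\|_j\leq\sum_{r\geq m}d_{k,r},
\]
which proves (a) and, with (\ref{e:basic}), proves (b). Finally, $\Delta_{k,m,\mu}$ is $\Delta_{1,m+k-1,\mu}$ evaluated at the data shifted by $k-1$ periods. Hence $\Delta_k$ is the corresponding shift of $\Delta_1$, and $\{\Delta_k\}$ is stationary and ergodic.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:ident}]
Because Lemma \ref{l:stat} is uniform in $\xi$, we may start the prediction from the true hidden state. Fix $m$, let $\mathcal G_m:=\sigma(\W,\{Y_t\}_{t\leq0},X_{-m})$, and let $\xi$ be the point mass at $X_{-m}$. For every $\theta$,
\begin{equation}\label{e:h}
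\pi_\theta(x):=\frac{\xi L_{-m+1}\cdots L_0\,q_\theta(\cdot,x)}{\xi L_{-m+1}\cdots L_0\one},\qquad
h_\theta(y):=\int\pi_\theta(x)g_\theta(y|\Yb_0,x,W_1)\mu(dx)
\end{equation}
are $\mathcal G_m$-measurable probability densities, $h_\theta$ is positive, and $\log h_\theta(Y_1)=\Delta_{1,m,X_{-m}}(\theta)$. By Assumption \ref{a:law} and Bayes' rule, $h_{\theta^*}$ is the conditional density of $Y_1$ given $\mathcal G_m$ under $\pstar$. Thus $\estar[h_\theta(Y_1)/h_{\theta^*}(Y_1)]=1$.

Put $\zeta:=\Delta_1(\theta)-\Delta_1(\theta^*)$. Lemma \ref{l:stat}(a) and Fatou's lemma give $\estar e^\zeta\leq1$. Since $t<e^t-1$ for $t\neq0$, it follows that $l(\theta)-l(\theta^*)=\estar\zeta<0$ unless $\zeta=0$ a.s.

Suppose that $\zeta=0$ a.s. Under $\mathbb P_\theta$ and given $\W$, the vector $\Yb_0$ has a density $\lambda_\theta$ with respect to $\nu^{\otimes s}$. This density is positive, being a mixture of products of the positive densities $g_\theta$. Let $\xi_\theta:=\mathbb P_\theta(X_0\in\cdot\,|\Yb_0,\W)$. The law of $\W$ does not involve $\theta$, so the density of $\mathbb P_\theta$ with respect to $\pstar$ on $\mathcal H_n:=\sigma(\W,\Yb_0,Y_1,\ldots,Y_n)$ is
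\[
\Lambda_n=\frac{\lambda_\theta(\Yb_0)}{\lambda_{\theta^*}(\Yb_0)}\exp\{l_n(\theta,\xi_\theta)-l_n(\theta^*,\xi_{\theta^*})\}.
\]
By stationarity, $\Delta_k(\theta)=\Delta_k(\theta^*)$ a.s.\ for all $k$. Lemma \ref{l:stat}(b) then shows that $\eta:=\inf_n\Lambda_n>0$ a.s. The inequality $\mathbb P_\theta(A)\geq\int_A\eta\,d\pstar$ holds on the algebra $\bigcup_n\mathcal H_n$, and it extends to the generated $\sigma$-field by the monotone class theorem. On that $\sigma$-field, therefore, every $\mathbb P_\theta$-null set is $\pstar$-null.

Now let $\varphi$ be a bounded measurable function of finitely many $(Y_k,W_k)$ with $k\geq1$. Its time averages converge to $\mathbb E_\theta\varphi$ almost surely under $\mathbb P_\theta$, and hence also under $\pstar$. By (T1), $\mathbb E_\theta\varphi=\estar\varphi$. The two stationary laws of $\{(Y_k,W_k)\}$ thus coincide, and Assumption \ref{a:cons}(b) gives $\theta=\theta^*$.
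\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cons}]
By Lemma \ref{l:stat}(b) and (T2), $\delta_n:=\sup_\xi\|n^{-1}l_n(\cdot,\xi)-l\|_0\to0$ a.s. For every $\xi$, we have $l(\hat\theta_\xi)\geq l(\theta^*)-2\delta_n$. The result follows because $l$ is continuous on the compact set $\Theta$ and, by Lemma \ref{l:ident}, has $\theta^*$ as its only maximizer.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:bartlett}]
Fix $m$, use the notation of (\ref{e:h}), and abbreviate $g_\theta:=g_\theta(y|\Yb_0,x,W_1)$. By Lemmas \ref{l:calc} and \ref{l:kernel}, the bounded function $\pi_\theta(x)$ is $A$-regular, where $A:=\kappa+3\sum_{t=-m+1}^0a_t$ is $\mathcal G_m$-measurable. Hence $\pi_\theta g_\theta$ is $(A+a_1)$-regular, with $a_1$ evaluated at $Y_1=y$. For $j=1,2$ and $\theta=\theta^*$, this gives
\[
\iint|\nabla^j(\pi_\theta g_\theta)|\,d\mu\,d\nu\leq\estar[(A+a_1)^j|\mathcal G_m]<\infty\quad\text{a.s.},
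\]
so Fubini's theorem applies. Assumption \ref{a:dom}(a) allows us to differentiate $\int g_\theta\,d\nu=1$, which yields $\int\nabla g_\theta\,d\nu=0$ and $\int\nabla^2g_\theta\,d\nu=0$. Integrating first in $y$, we obtain, at $\theta=\theta^*$,
\[
\estar\left[\frac{\nabla^jh_\theta(Y_1)}{h_\theta(Y_1)}\,\middle|\,\mathcal G_m\right]=\iint\nabla^j(\pi_\theta g_\theta)\,d\nu\,d\mu=\int\nabla^j\pi_\theta\,d\mu=\nabla^j\int\pi_\theta\,d\mu=0 .
\]
With $\Delta:=\Delta_{1,m,X_{-m}}$, the ratio on the left equals $\nabla\Delta$ for $j=1$ and $\nabla^2\Delta+\nabla\Delta\nabla\Delta'$ for $j=2$. Since $\mathcal F_0\subset\mathcal G_m$, both have conditional mean zero given $\mathcal F_0$. Now let $m\to\infty$, using Lemma \ref{l:stat}(a), Assumption \ref{a:dom}(b), and dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:score}]
By Lemma \ref{l:stat}(b), $\nabla l_n(\theta^*,\xi)-\sum_{k=1}^n\nabla\Delta_k(\theta^*)$ is a.s.\ bounded in $(n,\xi)$. By (\ref{e:env}) and Lemma \ref{l:bartlett}, $\{\nabla\Delta_k(\theta^*)\}$ satisfies the conditions of (T3) with the filtration $\{\mathcal F_k\}$.
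\end{proof}

\begin{proof}[Proof of Proposition \ref{p:hess}]
Apply (T2) to $\{\nabla^2\Delta_k\}$ on $K$, which (\ref{e:env}) permits, and use Lemma \ref{l:stat}(b) with $j=2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
Let $K\subset G$ be a closed ball centered at $\theta^*$. By Proposition \ref{p:cons}, a.s.\ $\hat\theta_\xi\in K$ for all large $n$, and then
\[
0=n^{-1/2}\nabla l_n(\hat\theta_\xi,\xi)=n^{-1/2}\nabla l_n(\theta^*,\xi)+J_n\,n^{1/2}(\hat\theta_\xi-\theta^*),
\]
where $J_n:=\int_0^1n^{-1}\nabla^2l_n(\theta^*+t(\hat\theta_\xi-\theta^*),\xi)\,dt$. Propositions \ref{p:cons} and \ref{p:hess}, the continuity of $H$, and Lemma \ref{l:bartlett} give $J_n\to-I(\theta^*)$ a.s. Proposition \ref{p:score} and Slutsky's theorem finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:opg}]
The vector $\psi_{k,\xi}$ is a weighted average over $x$ of $\nabla\Delta_{k,0,x}$. By Lemma \ref{l:stat}(b), $e_k:=\sup_\xi\sup_{\theta\in G}|\psi_{k,\xi}-\nabla\Delta_k|$ is therefore finite and tends to zero a.s. Uniformly in $\xi$ and $\theta\in G$,
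\[
\Big|\hat I_\xi-n^{-1}\sum_{k=1}^n\nabla\Delta_k\nabla\Delta_k'\Big|\leq n^{-1}\sum_{k=1}^ne_k\big(e_k+2\|\Delta_k\|_1\big)\to0\quad\text{a.s.},
\]
because the averages of $\|\Delta_k\|_1$ are bounded by (T1). By (\ref{e:env}) and (T2), $n^{-1}\sum_{k=1}^n\nabla\Delta_k\nabla\Delta_k'$ converges a.s., uniformly near $\theta^*$, to a continuous function whose value at $\theta^*$ is $I(\theta^*)$. The result follows.
\end{proof}

\section{Auxiliary results}

The first lemma lists the rules for regular functions. Note that an $a$-regular function is also $b$-regular for every $b\geq a$.

\begin{lemma}\label{l:calc}
Let $f$ be $a$-regular, and let $j\in\{1,2\}$.
\begin{enumerate}
\item[(a)] If $h$ is $b$-regular, then $fh$ is $(a+b)$-regular.
\item[(b)] The integral of a uniformly bounded measurable family of $a$-regular functions, against a finite measure that does not depend on $\theta$, is $a$-regular. It may be differentiated twice under the integral sign.
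\item[(c)] If $f>0$, then $1/f$ is $2a$-regular and $\|\log f\|_j\leq2a^j$.
\item[(d)] If $c$ is a constant with $0\leq c\leq f/2$, then $f-c$ is $2a$-regular.
\item[(e)] If $f\leq\ve\leq1/2$, then $\|\log(1-f)\|_j\leq4a^j\ve$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the product rule gives $|\nabla(fh)|\leq(a+b)fh$ and $|\nabla^2(fh)|\leq(a^2+2ab+b^2)fh$. In (b), the derivatives are uniformly bounded, so dominated convergence applies, and the defining inequalities can be integrated. For (c), the chain rule gives $|\nabla(1/f)|\leq a/f$, $|\nabla^2(1/f)|\leq3a^2/f$, $|\nabla\log f|\leq a$, and $|\nabla^2\log f|\leq2a^2$. In (d), the derivatives are unchanged and $f\leq2(f-c)$. For (e), put $v:=f/(1-f)\leq2\ve\leq1$. Then $|\nabla\log(1-f)|\leq av$ and $|\nabla^2\log(1-f)|\leq a^2(v+v^2)\leq 2a^2v$.
\end{proof}

The second lemma shows that the kernels of the model are regular, even though $q_\theta$ may vanish.

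\begin{lemma}\label{l:kernel}
Under Assumptions \ref{a:g} and \ref{a:smooth}, there is a constant $\kappa$ such that every $q_\theta(x,z)$ is $\kappa$-regular. Moreover, every $g_t(z)$ and every $L_t(x,z)$ is $a_t$-regular, where
\[
a_t:=\kappa+\sup_x\|\log g_t(x)\|_1+\sup_x\|\log g_t(x)\|_2^{1/2}
\]
is a fixed function of $(Y_t,\Yb_{t-1},W_t)$ and $\estar a_1^2<\infty$.
\end{lemma}

\begin{proof}
If $f>0$, then $\nabla^2f/f=\nabla^2\log f+\nabla\log f\,(\nabla\log f)'$, so $f$ is $(\|\log f\|_1+\|\log f\|_2^{1/2})$-regular. This applies to $g_t(z)$. Along a segment in $G$, Assumption \ref{a:smooth}(b) bounds the derivative of $\log q_\theta(x,z)$ for as long as $q_\theta(x,z)$ stays positive, so $q_\theta(x,z)$ cannot reach zero from a positive value. Thus $q_\theta(x,z)$ is either positive throughout $G$ or identically zero on $G$. In both cases it is $\kappa$-regular, with $\kappa$ determined by the bounds in Assumption \ref{a:smooth}(b). Lemma \ref{l:calc}(a) and Assumption \ref{a:smooth}(c) give the remaining claims.
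\end{proof}

Finally, we state the three classical theorems used above.
\begin{enumerate}
\item[(T1)] \emph{Ergodic theorem} \citep{birkhoff}. If $\{U_i\}_{i\in\mathbb Z}$ is stationary and integrable, then $r^{-1}\sum_{i=1}^rU_i$ and $r^{-1}\sum_{i=1}^rU_{1-i}$ converge a.s.\ to the conditional expectation of $U_0$ given the invariant $\sigma$-field. This limit is a.s.\ positive if $U_0>0$, and it equals $\mathbb EU_0$ if the sequence is ergodic.
\item[(T2)] \emph{Uniform ergodic theorem} \citep{rao}. If $\{f_k\}$ is a stationary ergodic sequence of random continuous functions on a compact set $K$ and $\mathbb E\sup_K|f_1|<\infty$, then $\sup_K|n^{-1}\sum_{k=1}^nf_k-\mathbb Ef_1|\to0$ a.s.
\item[(T3)] \emph{Martingale central limit theorem} \citep{billingsley}, with the Cram\'er--Wold device. If $\{U_k\}$ is a stationary, ergodic, square integrable martingale difference sequence of vectors, then $n^{-1/2}\sum_{k=1}^nU_k\to_dN(0,\mathbb E[U_1U_1'])$.
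\end{enumerate}

\end{appendices}

\end{document}
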